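\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The subdifferential of variable-growth total variation\\ without continuity or doubling assumptions}
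\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the $L^2$-subdifferential of the total variation generated by a Musielak--Orlicz integrand, which may grow linearly in a part of the domain. The characterisation of G\'orny, {\L}asica and Matsoukas requires continuity, doubling and two vanishing (A1) conditions. We obtain one for every coercive integrand that is integrable in the space variable. Under a weak form of (A1) it becomes a pointwise Euler--Lagrange system with a new constraint: a bound on the normal traces of the vector field on all hypersurfaces. This constraint cannot be omitted, even for log-H\"older exponents. The earlier characterisation holds precisely when there is no Lavrentiev gap. For double-phase integrands $t+a(x)t^q$ with $\alpha$-H\"older weights, its sharp range of validity is $q\le 1+\alpha$ in every dimension $n\ge2$.
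\end{abstract}

\section{Introduction}

The model of Rudin, Osher and Fatemi \cite{ROF} restores an image $f\in L^2(\Omega)$, given on a bounded Lipschitz domain $\Omega\subset\R^n$, by minimising $\lambda\TV(v)+\frac12\|v-f\|_2^2$. It keeps edges sharp, but it tends to turn smooth transitions into staircases. A remedy is to let the regulariser grow linearly only where edges are expected, as in the variable exponent \cite{CLR} and double-phase \cite{HH21,GLM2} models. Eleuteri, Harjulehto and H\"ast\"o \cite{EHH} unified such models by attaching to a convex $\Phi$-function $\varphi$ the functional
\[
\cE_\varphi(v):=\sup\bigg\{\int_\Omega v\Div\zeta-\varphi^*(x,|\zeta|)\,\dd x\ \bigg|\ \zeta\in C_c^1(\Omega)^n\bigg\},
\]
which we consider on $L^2(\Omega)$. The restored image $u$ is then determined by $f-u\in\lambda\,\partial\cE_\varphi(u)$, so writing down the Euler--Lagrange equation means describing $\partial\cE_\varphi$.

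This was done by G\'orny, {\L}asica and Matsoukas \cite{GLM}. They assume that $\varphi$ is continuous and satisfies (A0), (aDec) and (RVA1), and that $\varphi^*$ satisfies the vanishing condition (VA1). Write $\varphi'_\infty(x)=\lim_{t\to\infty}\varphi(x,t)/t$ and $\varphi(|Dv|)=\varphi(\cdot,|\nabla v|)\cL^n+\varphi'_\infty|D^sv|$. Their main theorem states that $w\in\partial\cE_\varphi(v)$ if and only if $v\in BV(\Omega)$ and there is a field $\xi$ with $\int_\Omega\varphi^*(x,|\xi|)\,\dd x<\infty$, zero normal trace on $\partial\Omega$ and $-\Div\xi=w$, such that
\begin{equation}\label{GLMglobal}
\int_\Omega vw\,\dd x=\varphi(|Dv|)(\Omega)+\int_\Omega\varphi^*(x,|\xi|)\,\dd x,
\end{equation}
or, equivalently, in terms of an Anzellotti-type pairing,
\begin{equation}\label{GLMlocal}
(\xi,Dv)=\varphi(|Dv|)+\varphi^*(\cdot,|\xi|)\,\cL^n .
\end{equation}
These hypotheses are restrictive. For $\varphi=t+a(x)t^2$ in the plane, (RVA1) forces $a$ to vanish faster than quadratically at its zeros. For $\varphi=t^{p(x)}$ it requires more than log-H\"older continuity.

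Here we remove the continuity, (aDec), (RVA1) and (VA1). We keep only a condition (G), which says that $\varphi$ grows at least linearly in $t$ and is integrable in $x$. In this generality $\varphi'_\infty$ has to be replaced by an explicit weight $\gamma$, and $\varphi$ by an explicit integrand $\hphi$; for continuous integrands $\hphi=\varphi$. Our results are as follows.

First, under (G) alone, subgradients are characterised by equality in a Young inequality between measures (Theorem~\ref{thm:abstract}). The fields must be restricted to an admissible class, and a defect measure may appear. The defect is absent for doubling integrands, however irregular in $x$, but it can really occur (Example~\ref{ex:defect}).

Second, under a condition (B) which is implied by (A1), and without doubling, everything becomes pointwise (Theorem~\ref{thm:local}). Namely, $w\in\partial\cE_\varphi(v)$ if and only if $\cE_\varphi(v)<\infty$ and $w=-\Div\xi$ for a field of finite dual energy, with zero normal trace on $\partial\Omega$, which satisfies
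\begin{align*}
\xi\cdot\nabla v&=\hphi(x,|\nabla v|)+\hphi^*(x,|\xi|)&&\cL^n\text{-a.e.},\\
[\xi\cdot\nu_v]&=\gamma&&|D^sv|\text{-a.e.},\\
\big|[\xi\cdot\nu_\Sigma]\big|&\le\gamma&&\cH^{n-1}\text{-a.e.\ on every $C^1$ hypersurface $\Sigma\subset\Omega$.}
\end{align*}
Here $[\xi\cdot\nu]$ is a limit of averages over half-balls, and the last line is void where $\gamma=\infty$. That line has no counterpart in \cite{GLM}. Without it the system has spurious solutions, even for continuous integrands of linear growth (Example~\ref{ex:spurious}).

Third, the characterisation with unrestricted fields holds if and only if Lipschitz functions are dense in energy (Theorem~\ref{thm:gap}). A simple sufficient condition (Corollary~\ref{cor:verbatim}) contains the theorem of \cite{GLM} and gives the sharp range for double-phase integrands (Proposition~\ref{prop:dp}). We do not treat integrands that fail to be integrable in $x$, such as gradient constraints, for which the fields would have to be measures.

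For integrands of linear growth, subdifferentials have been described in \cite{ACM,Moll,GM,Meyer}, among others. Convex functionals defined by duality with continuous fields were studied in \cite{BV}, and discontinuous metrics in \cite{AB}. The duality between Lavrentiev gaps for functions and for fields goes back to Zhikov \cite{Zhikov}. For bounded fields, the structure and the coarea formula of the pairing are due to \cite{Anz,CD}, and its representation by half-ball averages to \cite{CCDM}, based on \cite{Sil}. We extend these to fields of finite $\varphi^*$-energy. The proof in \cite{GLM} rests on smooth approximation with convergence of energies, which may fail in our setting. We use mollification only up to a multiplicative constant, to show that the pairing is a measure, and we find its density by blow-up. The necessity of the trace bound comes from functions of finite energy with arbitrarily large jumps.

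Section~\ref{sec:prelim} fixes the notation and the assumptions. The theorems are proved in Section~\ref{sec:results}. Section~\ref{sec:examples} treats the model integrands and contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{AFP}. For $u\in BV(\Omega)$ we write $Du=\nabla u\,\cL^n+D^su=\nu_u|Du|$ and $E_t=\{u>t\}$. By the coarea formula, $|Du|=\int_\R|D\chi_{E_t}|\,\dd t$. For a.e.\ $t$ we have $D\chi_{E_t}=\nu_u\cH^{n-1}\mres\partial^*E_t$, and $\cH^{n-1}$-almost all of $\partial^*E_t$ is covered by countably many $C^1$ hypersurfaces with normal $\nu_u$. If $g$ is non-decreasing and $1$-Lipschitz, then
\begin{equation}\label{chain}
Dg(u)=\nu_u\int_\R g'(t)\,|D\chi_{E_t}|\,\dd t .
\end{equation}
In particular, the truncations $T_ju=\max\{-j,\min\{u,j\}\}$ satisfy $DT_ju=h_jDu$ with $0\le h_j\uparrow1$. We also need the fact \cite[Section 2.4.3]{EG} that for $F\in L^1_{\rm loc}$
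\begin{equation}\label{density}
\lim_{r\to0}r^{1-n}\int_{B_r(y)}|F|\,\dd x=0\qquad\text{for $\cH^{n-1}$-a.e.\ }y.
\end{equation}
A \emph{hypersurface} is an embedded $C^1$ hypersurface $\Sigma\subset\Omega$ with a continuous unit normal $\nu_\Sigma$. We denote by $\omega_{n-1}$ the volume of the unit ball of $\R^{n-1}$.

Throughout, $\varphi\colon\Omega\times[0,\infty)\to[0,\infty]$ is a convex $\Phi$-function: it is measurable in $x$, convex and left-continuous in $t$, with $\varphi(x,0)=\varphi(x,0^+)=0$ and $\varphi(x,t)\to\infty$ as $t\to\infty$. Its conjugate in $t$ is $\varphi^*$.

\begin{defn}
We consider the following conditions.
\begin{itemize}
\item[(G)] There is $c_0>0$ such that $\varphi(x,t)\ge c_0t-1$, and $\varphi(\cdot,t)\in L^1(\Omega)$ for every $t$.
\item[(aDec)] There is $C\ge2$ such that $\varphi(x,2t)\le C\varphi(x,t)$.
\item[(B)] There is $\beta\in(0,1]$ such that for all $x,y\in\Omega$
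\[
\varphi(x,\beta t)\le\varphi(y,t)+1\quad\text{whenever}\quad t\le|x-y|^{-1}\ \text{ and }\ \varphi(y,t)\le|x-y|^{-n}.
\]
\item[(S)] For $\cH^{n-1}$-a.e.\ $y\in\Omega$ with $\varphi'_\infty(y)<\infty$,
\[
\inf_{\delta>0}\ \liminf_{r\to0}\ \frac r\delta\sup_{x\in B_r(y)}\varphi\Big(x,\frac\delta r\Big)\le\varphi'_\infty(y).
\]
\end{itemize}
\textbf{Condition (G) is assumed in the whole paper.}
\end{defn}

\begin{remark}\label{rem:compare}
All four conditions follow from the hypotheses of \cite{GLM}. Our (aDec) is the usual doubling form of theirs. Together with (A0), that is, $\varphi(x,\beta_0)\le1\le\varphi(x,1/\beta_0)$ for some $\beta_0\in(0,1]$, it gives (G). Condition (A1), which is a part of (RVA1), requires the inequality in (B) without the restriction $t\le|x-y|^{-1}$. That restriction is borrowed from the condition (A1-$n$) of \cite{HHT}; as in \cite{BGS}, it is enough because we can truncate. Finally, let $L=\varphi'_\infty(y)<\infty$. Then (RVA1) provides a modulus of continuity $\omega$ such that
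\[
\varphi\big(x,t/(1+\omega(|x-y|))\big)\le\varphi(y,t)+\omega(|x-y|)\quad\text{if }\varphi(y,t)\le2L|x-y|^{-n}.
\]
Taking $t=(1+\omega(r))/r$ for small $r$, we get $r\varphi(x,1/r)\le L(1+\omega(r))+r\omega(r)$ on $B_r(y)$. This gives (S).
\end{remark}

\begin{defn}
The \emph{effective recession function} and the \emph{effective integrand} are
\begin{align*}
\gamma(x)&:=\sup\{s\ge0\mid\varphi^*(\cdot,s)\text{ is integrable near }x\},\\
\hphi(x,t)&:=\sup\{st-\varphi^*(x,s)\mid0\le s<\gamma(x)\}.
\end{align*}
For $v\in BV(\Omega)$ and $\xi\in L^1(\Omega)^n$ we define the measures
\[
\mu_v:=\hphi(\cdot,|\nabla v|)\,\cL^n+\gamma\,|D^sv|,\qquad \mu^*_\xi:=\hphi^*(\cdot,|\xi|)\,\cL^n .
\]
\end{defn}

The function $\gamma$ is lower semicontinuous, and $\gamma\ge c_0$ because $\varphi^*(x,c_0)\le1$. We have $\hphi\le\varphi$. Moreover, $\hphi^*(x,s)$ equals $\varphi^*(x,s)$ for $s\le\gamma(x)$ and $\infty$ for $s>\gamma(x)$. We note that
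\begin{equation}\label{lsc}
\text{if $\varphi(\cdot,t)$ is lower semicontinuous for all $t$, then $\gamma\ge\varphi'_\infty$ and $\hphi=\varphi$.}
\end{equation}
Indeed, if $s<\varphi'_\infty(x)$, then for some $t$ we have $\varphi(\cdot,t)>st$ near $x$, so that $\varphi^*(\cdot,s)\le st$ near $x$. On the other hand, $\varphi^*(x,s)=\infty$ for $s>\varphi'_\infty(x)$.

\section{Results}\label{sec:results}

We begin with three lemmata. We then characterise the subdifferential for general integrands, and make the result pointwise under (B). In the last subsection we determine when no restriction on the fields is needed.

\subsection{Preliminary lemmata}

Let $D_\varphi=\{v\in L^2(\Omega)\mid\cE_\varphi(v)<\infty\}$. The first lemma is a representation of the type found in \cite{BV}; we include the short proof.

\begin{lem}\label{lem:rep}
We have $D_\varphi\subset BV(\Omega)$. For $v\in BV(\Omega)$ and open $U\subset\Omega$,
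\[
\mu_v(U)=\sup\bigg\{\int_U\zeta\cdot\dd Dv-\int_U\varphi^*(x,|\zeta|)\,\dd x\ \bigg|\ \zeta\in C_c^1(U)^n\bigg\}.
\]
In particular, $\cE_\varphi(v)=\mu_v(\Omega)$ for $v\in BV(\Omega)\cap L^2(\Omega)$.
\end{lem}

\begin{proof}
The inclusion follows from $\cE_\varphi(v)\ge c_0\TV(v)-|\Omega|$. If $\zeta$ is continuous and $\varphi^*(\cdot,|\zeta|)$ is integrable, then $|\zeta|\le\gamma$ everywhere. Hence $\varphi^*(\cdot,|\zeta|)=\hphi^*(\cdot,|\zeta|)$ and
\begin{equation}\label{youngsmooth}
|\zeta\cdot Dv|\le\mu_v+\mu_\zeta^* .
\end{equation}
Thus the supremum is at most $\mu_v(U)$.

For the converse, let $\varrho=\cL^n+|D^sv|$ and enumerate $\mathbb Q^n=\{z_i\}$ with $z_1=0$. On the open set $U_i=U\cap\{\gamma>|z_i|\}$ the measure $z_i\cdot Dv-\varphi^*(\cdot,|z_i|)\cL^n$ is locally finite. Let $f_i$ be its density with respect to $\varrho$, extended by zero. Then $\sup_if_i=\dd\mu_v/\dd\varrho$ on $U$. Given disjoint compact sets $K_i\subset U_i$, $i\le N$, test with $\zeta=\sum_i\eta_iz_i$, where the cut-off functions $\eta_i$ have disjoint supports and decrease to $\chi_{K_i}$. By dominated convergence the supremum is at least $\sum_i\int_{K_i}f_i\,\dd\varrho$. By inner regularity it is at least $\int_U\max_{i\le N}f_i\,\dd\varrho$. Now let $N\to\infty$.
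\end{proof}

Consequently, $v\mapsto\mu_v(U)$ is lower semicontinuous in $L^1(\Omega)$. Lipschitz functions belong to $D_\varphi$ by (G), and \eqref{chain} gives $\mu_{g(u)}\le\mu_u$.

\begin{lem}\label{lem:B}
Assume \textup{(B)}. Let $x,y\in\Omega$ and $|x-y|<r\le1$.
\begin{itemize}
\item[(i)] Let $0<\sigma\le1/r$ and $A:=\min\{\varphi(x,\beta\sigma)-1,\,r^{-n}\}$. If $A>0$, then $\gamma(y)\ge A/\sigma$ and $\hphi(y,t)\ge At/\sigma-A$ for all $t\ge0$.
\item[(ii)] If $\gamma(y)\le L<\infty$ and $0\le\sigma\le\frac1{(L+1)r}$, then $\varphi(x,\beta\sigma)\le L\sigma+1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $z\in\Omega\cap B_r(x)$. Either $\varphi(z,\sigma)>r^{-n}$ or (B) applies, and in both cases $\varphi(z,\sigma)\ge A$. By convexity $\varphi(z,t)\ge At/\sigma$ for $t\ge\sigma$, so $\varphi^*(z,A/\sigma)\le A$. This holds on a neighbourhood of $y$, which proves both claims.

(ii) We may assume that $\sigma>0$ and $A>0$. By (i), $A\le L\sigma<r^{-n}$. Hence $A=\varphi(x,\beta\sigma)-1$.
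\end{proof}

Next we construct functions of finite energy with large jumps. The set $\{\gamma<\infty\}$ may meet a hypersurface in a Cantor-like set, and then the jump has to be closed in each gap. As $\varphi$ need not be doubling, we cannot obtain large jumps by rescaling small ones. We use a variant of the quasihyperbolic distance instead.

\begin{lem}\label{lem:jump}
Assume \textup{(B)}. Let $\Sigma$ be a hypersurface and $M>0$. Then $\cH^{n-1}$-almost all of $\Sigma\cap\{\gamma<\infty\}$ is covered by countably many compact sets $K_0\subset\Sigma$, for each of which there is $u\in D_\varphi$ with
\[
0\le u\le M,\qquad D^su\mres K_0=M\nu_\Sigma\,\cH^{n-1}\mres K_0 .
\]
\end{lem}

\begin{proof}
The sets $\{\gamma\le L\}$ are closed in $\Omega$. It is therefore enough to consider a compact set $K\subset\Sigma\cap\{\gamma\le L\}$ contained in one chart, and to find $K_0\subset K$ with $\cH^{n-1}(K\setminus K_0)$ arbitrarily small. We flatten $\Sigma$ to $P=\{x_n=0\}$ by a bi-Lipschitz $C^1$ diffeomorphism, with $\nu_\Sigma$ pointing into $\{x_n>0\}$. Let $d=\dist(\cdot,K)$ and $O_\eps=\{y\in P\mid0<d(y)<\eps\}$. Note that $\cH^{n-1}(O_\eps)\to0$ as $\eps\to0$.

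Fix $N\ge1$ and a sequence $(y_i)$ dense in $O_\eps$. Put $B_i=B(y_i,e^Nd(y_i))$ and
\[
g(x)=\inf_i\min\Big\{N,\ \log\Big(1+\frac{|x-y_i|}{d(y_i)}\Big)\Big\},\qquad G(x)=\sup_i\frac{\chi_{B_i}(x)}{d(y_i)+|x-y_i|}\le\frac1{d(x)} .
\]
(If $n=1$, take $g=N$ and $G=0$.) Suppose that $z\in P$ and $|z-y_i|<d(y_i)/2$. Then $z\in O_{2\eps}$, $\frac12d(y_i)<d(z)<\frac32d(y_i)$ and $B_i\subset B(z,3e^Nd(z))$. Hence, for $k=0,1$,
\[
\sup_i\frac{\chi_{B_i}(x)}{d(y_i)^k}\le C\int_{O_{2\eps}}\frac{\chi_{B(z,3e^Nd(z))}(x)}{d(z)^{n-1+k}}\,\dd\cH^{n-1}(z).
\]
Integrating over $\R^n$ for $k=1$ and over $P$ for $k=0$, we obtain
\begin{equation}\label{small}
\|G\|_{L^1(\R^n)}+\cH^{n-1}\Big(P\cap\bigcup_iB_i\Big)\le C_N\,\cH^{n-1}(O_{2\eps}).
\end{equation}
The function $g$ is a decreasing limit of Lipschitz functions whose gradients are bounded by $G$. Thus $g\in W^{1,1}_{\rm loc}(\R^n)$, $|\nabla g|\le G$, and the trace of $g$ on $P$ is $g|_P$. This trace vanishes on $O_\eps$ and equals $N$ on $K_0:=K\setminus\bigcup_iB_i$.

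Let $0\le\eta\le1$ be a Lipschitz function equal to $1$ on $K$ and supported in $\{d<\eps\}$. Set $u=\frac MN\eta\,g\,\chi_{\{x_n>0\}}$ and return to the original coordinates. Then $u\in BV(\Omega)$, the measure $D^su$ is concentrated on $K$, and it has the required form on $K_0$. Moreover,
\[
|\nabla u|\le\frac{C_1M}NG+C_2,\qquad G\le\frac{C_1}{\dist(\cdot,K)},
\]
where $C_1$ depends only on the chart. Fix $N\ge4C_1^2M(L+1)/\beta$. For $x$ close to $K$, apply Lemma~\ref{lem:B}(ii) with the nearest point $y\in K$, $r=2\dist(x,K)$ and $\beta\sigma=2C_1MG(x)/N$. On the support of $u$ this gives
\[
\varphi(x,|\nabla u|)\le\varphi(x,\beta\sigma)+\varphi(x,2C_2)\le CG(x)+1+\varphi(x,2C_2),
\]
which is integrable. As $\gamma\le L$ on $K$, we conclude that $u\in D_\varphi$. Finally, $\cH^{n-1}(K\setminus K_0)$ is small for small $\eps$ by \eqref{small}.
\end{proof}

\subsection{Abstract characterisation}

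Let $X_\varphi$ be the set of $\xi\in L^1(\Omega)^n$ such that $\mu_\xi^*(\Omega)<\infty$, $\Div\xi\in L^2(\Omega)$ and
\[
\int_\Omega\xi\cdot\nabla\psi+\psi\Div\xi\,\dd x=0\qquad\text{for all }\psi\in\mathrm{Lip}(\overline\Omega).
\]
The last condition says that the normal trace of $\xi$ on $\partial\Omega$ vanishes. For $\xi\in X_\varphi$ and $u\in L^\infty(\Omega)$ we define
\begin{equation}\label{pairing}
\langle(\xi,Du),\psi\rangle:=-\int_\Omega u\,(\psi\Div\xi+\xi\cdot\nabla\psi)\,\dd x,\qquad\psi\in\mathrm{Lip}(\overline\Omega).
\end{equation}
For Lipschitz $u$ this is $\xi\cdot\nabla u\,\cL^n$. For unbounded $v$ we put $(\xi,Dv):=\lim_j(\xi,DT_jv)$, provided that the limit exists for each $\psi$. If $v\xi$ is integrable, as it is in \cite{GLM}, this agrees with \eqref{pairing}. Taking $\psi=1$, we see that
\begin{equation}\label{mass}
\langle(\xi,Dv),1\rangle=-\int_\Omega v\Div\xi\,\dd x .
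\end{equation}

\begin{defn}
Let $\xi\in X_\varphi$ and let $m$ be a finite non-negative measure on $\overline\Omega$. We say that $\xi$ is \emph{admissible with defect $m$} if, for every bounded $u\in D_\varphi$, the pairing $(\xi,Du)$ is a measure on $\overline\Omega$ and
\begin{equation}\label{young}
|(\xi,Du)|\le\mu_u+\mu_\xi^*+m .
\end{equation}
If this holds with $m=0$, we call $\xi$ \emph{admissible}.
\end{defn}

Applying \eqref{mass} and \eqref{young} to $T_ju$ and letting $j\to\infty$, we find that such a field satisfies
\begin{equation}\label{youngglobal}
-\int_\Omega u\Div\xi\,\dd x\le\cE_\varphi(u)+\mu_\xi^*(\Omega)+m(\overline\Omega)\qquad\text{for all }u\in D_\varphi .
\end{equation}

\begin{thm}\label{thm:abstract}
For $v,w\in L^2(\Omega)$ the following are equivalent:
\begin{itemize}
\item[(a)] $w\in\partial\cE_\varphi(v)$;
\item[(b)] $v\in D_\varphi$, and $w=-\Div\xi$ for a field $\xi$, admissible with some defect $m$, such that
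\[
\int_\Omega vw\,\dd x=\cE_\varphi(v)+\mu_\xi^*(\Omega)+m(\overline\Omega);
\]
\item[(c)] $v\in D_\varphi$, and $w=-\Div\xi$ for a field $\xi$, admissible with some defect $m$, such that
\[
(\xi,Dv)=\mu_v+\mu_\xi^*+m\qquad\text{as measures on }\overline\Omega .
\]
\end{itemize}
If $\varphi$ satisfies \textup{(aDec)}, one can take $m=0$.
\end{thm}

\begin{proof}
The implication (b)$\Rightarrow$(a) follows from \eqref{youngglobal}, and (c)$\Rightarrow$(b) from \eqref{mass}. If (b) holds, then $\mu_v+\mu^*_\xi+m-(\xi,DT_jv)$ is a non-negative measure, because $\mu_{T_jv}\le\mu_v$. Its mass $\int_\Omega(v-T_jv)w\,\dd x$ tends to zero, which gives (c). It remains to prove (a)$\Rightarrow$(b).

\textbf{Step 1: the field.} As observed in \cite{GLM}, $\cE_\varphi$ is the conjugate of the convex non-negative functional
\[
\cF(w)=\inf\bigg\{\int_\Omega\varphi^*(x,|\zeta|)\,\dd x\ \bigg|\ \zeta\in C_c^1(\Omega)^n,\ -\Div\zeta=w\bigg\}.
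\]
So $\cE_\varphi^*$ is the lower semicontinuous envelope of $\cF$. By (a), $v\in D_\varphi$ and $\cE^*_\varphi(w)=\int_\Omega vw\,\dd x-\cE_\varphi(v)$. Hence there are $\zeta_k\in C^1_c(\Omega)^n$ with $\mu^*_{\zeta_k}(\Omega)\le C$ and
\begin{equation}\label{optimal}
-\Div\zeta_k\to w\ \text{ in }L^2(\Omega),\qquad\limsup_k\mu^*_{\zeta_k}(\Omega)\le\int_\Omega vw\,\dd x-\cE_\varphi(v).
\end{equation}
For measurable $E\subset\Omega$ and $t>0$, Young's inequality gives $t\int_E|\zeta_k|\,\dd x\le C+\int_E\varphi(x,t)\,\dd x$. By (G) the sequence is equi-integrable. Convex combinations of its tails still satisfy \eqref{optimal}. By the Dunford--Pettis theorem and Mazur's lemma we may thus assume that $\zeta_k\to\xi$ in $L^1(\Omega)^n$ and a.e. Then $\xi\in X_\varphi$ by Fatou's lemma, and $-\Div\xi=w$.

\textbf{Step 2: the defect.} Along a subsequence, $\mu^*_{\zeta_k}$ converges weakly* on $\overline\Omega$ to $\mu_\xi^*+m$, where $m\ge0$ by Fatou's lemma. For bounded $u\in D_\varphi$ and Lipschitz $\psi$, integration by parts shows that $\int_\Omega\psi\,\zeta_k\cdot\dd Du\to\langle(\xi,Du),\psi\rangle$. Passing to the limit in \eqref{youngsmooth}, we obtain \eqref{young}. One inequality in (b) is now \eqref{youngglobal}, and the other is \eqref{optimal}.

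\textbf{Step 3: the doubling case.} The measures $\mu_v+\mu^*_{\zeta_k}-\zeta_k\cdot Dv$ are non-negative, and their masses tend to zero by \eqref{optimal}. Hence
\[
e_k:=\hphi(\cdot,|\nabla v|)+\hphi^*(\cdot,|\zeta_k|)-\zeta_k\cdot\nabla v\to0
\]
in $L^1(\Omega)$ and, along a subsequence, a.e. So $\hphi^*(\cdot,|\zeta_k|)\to\xi\cdot\nabla v-\hphi(\cdot,|\nabla v|)$ a.e. This limit equals $\hphi^*(\cdot,|\xi|)$, by lower semicontinuity and Young's inequality.

Condition (aDec) gives $\varphi^*(x,Cs/2)\ge C\varphi^*(x,s)$, and therefore $\hphi(x,2t)\le C\hphi(x,t)$. Since $2\zeta_k\cdot\nabla v\le\hphi^*(\cdot,|\zeta_k|)+\hphi(\cdot,2|\nabla v|)$, we get
\[
\hphi^*(\cdot,|\zeta_k|)\le2e_k+C\hphi(\cdot,|\nabla v|).
\]
By Vitali's theorem $\hphi^*(\cdot,|\zeta_k|)\to\hphi^*(\cdot,|\xi|)$ in $L^1(\Omega)$. Thus $m=0$.
\end{proof}

\subsection{Local characterisation}

We now assume (B) and replace admissibility by a condition that involves no test functions. For $y\in\Omega$ and a unit vector $\nu$, let $H_\nu=\{z\mid z\cdot\nu>0\}$ and
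\begin{equation}\label{trace}
[\xi\cdot\nu](y):=\lim_{r\to0}\frac n{\omega_{n-1}r^n}\int_{B_r(y)\cap(y+H_\nu)}\xi(x)\cdot\frac{x-y}{|x-y|}\,\dd x,
\end{equation}
if the limit exists. This is \v{S}ilhav\'y's formula for the normal trace \cite{Sil}. It returns $\xi(y)\cdot\nu$ at points of continuity, and it is a Borel function of $(y,\nu)$ on its Borel domain. We say that $\xi$ has the \emph{blow-up property} at $(y,\nu)$ if there is $\tau\in\R$ such that
\begin{equation}\label{blowup}
\lim_{r\to0}\int_{H_\nu}\xi(y+rz)\cdot\nabla\psi(z)\,\dd z=-\tau\int_{\nu^\perp}\psi\,\dd\cH^{n-1}
\end{equation}
for all Lipschitz $\psi$ supported in $\overline B_1$. The choice $\psi=(1-|z|)_+$ shows that in this case $\tau=[\xi\cdot\nu](y)$.

\begin{thm}[Structure of the pairing]\label{thm:structure}
Assume \textup{(B)} and let $\xi\in X_\varphi$.
\begin{itemize}
\item[(i)] For every bounded $u\in D_\varphi$ the trace $[\xi\cdot\nu_u]$ exists $|D^su|$-a.e., and $(\xi,Du)$ is the finite measure
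\begin{equation}\label{structure}
(\xi,Du)=\xi\cdot\nabla u\,\cL^n+[\xi\cdot\nu_u]\,|D^su| .
\end{equation}
In particular, it does not charge $\partial\Omega$.
\item[(ii)] For every hypersurface $\Sigma$, the field $\xi$ has the blow-up property at $(y,\nu_\Sigma(y))$ for $\cH^{n-1}$-a.e.\ $y\in\Sigma\cap\{\gamma<\infty\}$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1: a bound for the singular part.} By Young's inequality, $|\xi||\nabla u|$ is integrable. We claim that for all Lipschitz $\psi$
\begin{equation}\label{step1}
\bigg|\langle(\xi,Du),\psi\rangle-\int_\Omega\psi\,\xi\cdot\nabla u\,\dd x\bigg|\le C\int_\Omega|\psi|\,\gamma\,\dd|D^su|,
\end{equation}
where $C$ depends only on $\Omega$, $\beta$ and upper bounds for $\|u\|_\infty$ and $\cE_\varphi(u)$.

As $\Omega$ is Lipschitz, $\overline\Omega$ is covered by finitely many open sets $U$ with the following property. There is a smooth probability density $\kappa$ supported in $B_1$ such that $x+\delta\operatorname{supp}\kappa\subset\Omega$ for all $x\in U\cap\overline\Omega$ and all small $\delta$. By a partition of unity we may assume that $\psi$ is supported in one such $U$. For a measure or function $\varrho$ on $\Omega$, let $\varrho_\delta(x)=\delta^{-n}\int_\Omega\kappa((y-x)/\delta)\,\dd\varrho(y)$. Then $u_\delta$ is smooth, and $\nabla u_\delta=(Du)_\delta$ in $U\cap\Omega$. By dominated convergence in \eqref{pairing},
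\[
\int_\Omega\psi\,\xi\cdot\nabla u_\delta\,\dd x\to\langle(\xi,Du),\psi\rangle .
\]

Choose $c\in(0,1]$ with $c\|u\|_\infty\|\nabla\kappa\|_1\le1$ and $c\|\kappa\|_\infty\cE_\varphi(u)<1$. Fix $x\in U\cap\Omega$, and put $r=\delta$ and $\sigma=\frac c2|\nabla u_\delta(x)|\le1/r$. If the number $A$ from Lemma~\ref{lem:B}(i) is positive, then on $\Omega\cap B_\delta(x)$
\[
\frac{cA}\sigma|Du|-A\,\cL^n\le\mu_{cu}\le c\,\mu_u .
\]
Averaging with the kernel, we get $A=2A-A\le c(\mu_u)_\delta(x)<\delta^{-n}$. Hence $A=\varphi(x,\beta\sigma)-1$. Whatever the sign of $A$, it follows that $\varphi(x,\beta\sigma)\le1+(\mu_u)_\delta(x)$. Young's inequality now yields, with $C=2/(\beta c)$ and $\mu^s_u=\gamma|D^su|$,
\[
|\xi||\nabla u_\delta|\le C\big(\varphi^*(\cdot,|\xi|)+1+(\hphi(\cdot,|\nabla u|))_\delta\big)+C(\mu^s_u)_\delta .
\]
The first term on the right converges in $L^1$, and $\nabla u_\delta\to\nabla u$ a.e. By Vitali's theorem,
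\[
\big(|\xi\cdot\nabla u_\delta-\xi\cdot\nabla u|-C(\mu^s_u)_\delta\big)_+\to0\quad\text{in }L^1(U\cap\Omega).
\]
Since $\limsup_{\delta\to0}\int_\Omega|\psi|(\mu^s_u)_\delta\,\dd x\le\int_\Omega|\psi|\,\dd\mu^s_u$, we obtain \eqref{step1}.

\textbf{Step 2: level sets.} Let $S\subset\{\gamma<\infty\}$ be a Lebesgue null Borel set on which $|D^su|$ is concentrated. For $-\|u\|_\infty\le a<b\le\|u\|_\infty$, the functions
\[
g(u)=\min\{(u-a)_+,\,b-a\}=\int_a^b\chi_{E_t}\,\dd t
\]
satisfy \eqref{step1} with a common constant $C$. Let $\rho=C\gamma$ on $S$ and $\rho=|\xi|$ off $S$, for a Borel representative of $\xi$. Then $\rho\in L^1(|Du|)$, and by \eqref{chain}
\[
\bigg|\int_a^b\langle(\xi,D\chi_{E_t}),\psi\rangle\,\dd t\bigg|\le\int_\Omega|\psi|\rho\,\dd|Dg(u)|=\int_a^b\int_\Omega|\psi|\rho\,\dd|D\chi_{E_t}|\,\dd t .
\]
Apply the Lebesgue differentiation theorem in $t$ to a countable set of functions $\psi$ that is dense in $C^1(\overline\Omega)$. For a.e.\ $t$ we obtain
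\begin{equation}\label{level}
(\xi,D\chi_{E_t})=\theta_t\,|D\chi_{E_t}|,\qquad|\theta_t|\le\rho .
\end{equation}
By mollification, this identity holds for all Lipschitz test functions. Fubini's theorem and a monotone class argument give
\begin{equation}\label{coarea}
(\xi,Du)(E)=\int_\R\int_E\theta_t\,\dd|D\chi_{E_t}|\,\dd t\qquad\text{for Borel }E\subset\Omega .
\end{equation}

\textbf{Step 3: blow-up.} Fix $t$ for which \eqref{level} holds. Let $y\in\partial^*E_t$, with inner normal $\nu$, satisfy $L:=\gamma(y)<\infty$. Assume that $y$ is a Lebesgue point of $\theta_t$ with respect to $|D\chi_{E_t}|$, and that \eqref{density} holds at $y$ for $F=1+\varphi^*(\cdot,|\xi|)+|\Div\xi|$. These two assumptions exclude only an $\cH^{n-1}$-null set. Lemma~\ref{lem:B}(ii) with $\sigma=\frac1{(L+1)r}$ and Young's inequality give
\[
|\xi|\le\frac L\beta+\frac{(L+1)r}\beta\big(1+\varphi^*(\cdot,|\xi|)\big)\quad\text{in }B_r(y).
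\]
Thus $\xi_r(z):=\xi(y+rz)$ is the sum of a uniformly bounded field and a field tending to zero in $L^1(B_1)^n$. Also $\Div\xi_r\to0$ in $L^1(B_1)$. Testing \eqref{level} with $\psi((x-y)/r)$, we get
\[
r^{1-n}\int\psi\Big(\frac{x-y}r\Big)\theta_t\,\dd|D\chi_{E_t}|=-\int_{B_1}\chi_{E_t}(y+rz)\,(\xi_r\cdot\nabla\psi+\psi\Div\xi_r)\,\dd z .
\]
By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the left-hand side tends to $\theta_t(y)\int_{\nu^\perp}\psi\,\dd\cH^{n-1}$, and $\chi_{E_t}(y+r\,\cdot)\to\chi_{H_\nu}$ in $L^1(B_1)$. This proves \eqref{blowup} with $\tau=\theta_t(y)$.

Consequently, for a.e.\ $t$ we have $\theta_t=[\xi\cdot\nu_u]$ at $|D\chi_{E_t}|$-a.e.\ point of $S$. The coarea formula and \eqref{coarea} identify $(\xi,Du)\mres S$ with $[\xi\cdot\nu_u]|D^su|$. Together with \eqref{step1}, this proves (i).

For (ii), take $K_0$ and $u$ from Lemma~\ref{lem:jump} with $M=1$. Since
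\[
\cH^{n-1}(K_0)=|Du|(K_0)=\int_0^1\cH^{n-1}(K_0\cap\partial^*E_t)\,\dd t,
\]
for a.e.\ $t\in(0,1)$ almost every point of $K_0$ lies in $\partial^*E_t$, with normal $\nu_\Sigma$. Step 3 applies for such $t$.
\end{proof}

By part (ii), the following \emph{trace condition} makes sense for every $\xi\in X_\varphi$:
\begin{equation}\label{T}
\big|[\xi\cdot\nu_\Sigma]\big|\le\gamma\quad\cH^{n-1}\text{-a.e.\ on }\Sigma\cap\{\gamma<\infty\},\text{ for every hypersurface }\Sigma.\tag{T}
\end{equation}

\begin{prop}\label{prop:T}
Assume \textup{(B)}. For $\xi\in X_\varphi$ the following are equivalent:
\begin{itemize}
\item[(i)] $\xi$ is admissible with some defect $m$;
\item[(ii)] $\xi$ satisfies \eqref{T};
\item[(iii)] $\xi$ is admissible.
\end{itemize}
In this case, \eqref{structure} and the bound $|[\xi\cdot\nu_u]|\le\gamma$ $|D^su|$-a.e.\ hold for all $u\in D_\varphi$, bounded or not.
\end{prop}

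\begin{proof}
(i)$\Rightarrow$(ii). Let $h$ be the density of the absolutely continuous part of $m$ with respect to $\cH^{n-1}\mres\Sigma$; it is finite a.e. Take $K_0$ and $u$ from Lemma~\ref{lem:jump}. Restricting \eqref{young} and \eqref{structure} to $K_0$, we find that
\[
M\,\big|[\xi\cdot\nu_\Sigma]\big|\le M\gamma+h
\]
a.e.\ on $K_0$, and hence a.e.\ on $\Sigma\cap\{\gamma<\infty\}$. Divide by $M$ and let $M\to\infty$ through the integers.

(ii)$\Rightarrow$(iii). Let $u\in D_\varphi$. By rectifiability, for a.e.\ $t$ we have $|[\xi\cdot\nu_u]|\le\gamma$ at $\cH^{n-1}$-a.e.\ point of $\partial^*E_t\cap\{\gamma<\infty\}$. By the coarea formula this bound holds $|D^su|$-a.e. For bounded $u$, \eqref{structure} and Young's inequality now give \eqref{young} with $m=0$. For unbounded $u$, we apply \eqref{structure} to $T_ju$ and use $DT_ju=h_jDu$ and dominated convergence.

The implication (iii)$\Rightarrow$(i) is trivial.
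\end{proof}

\begin{thm}\label{thm:local}
Assume \textup{(B)}. For $v,w\in L^2(\Omega)$ we have $w\in\partial\cE_\varphi(v)$ if and only if $v\in D_\varphi$ and $w=-\Div\xi$ for a field $\xi\in X_\varphi$ which satisfies \eqref{T} and one of the following equivalent conditions:
\begin{itemize}
\item[(i)] $\int_\Omega vw\,\dd x=\cE_\varphi(v)+\mu_\xi^*(\Omega)$;
\item[(ii)] $(\xi,Dv)=\mu_v+\mu^*_\xi$ as measures;
\item[(iii)] $\xi\cdot\nabla v=\hphi(\cdot,|\nabla v|)+\hphi^*(\cdot,|\xi|)$ holds $\cL^n$-a.e., and $[\xi\cdot\nu_v]=\gamma$ holds $|D^sv|$-a.e.
\end{itemize}
\end{thm}

\begin{proof}
Let $\xi$ satisfy \eqref{T}. By Proposition~\ref{prop:T},
\[
\mu_v+\mu^*_\xi-(\xi,Dv)=\big(\hphi(\cdot,|\nabla v|)+\hphi^*(\cdot,|\xi|)-\xi\cdot\nabla v\big)\cL^n+\big(\gamma-[\xi\cdot\nu_v]\big)|D^sv|,
\]
and both densities are non-negative. In view of \eqref{mass}, conditions (i)--(iii) are equivalent. As $\xi$ is admissible, they imply $w\in\partial\cE_\varphi(v)$ by Theorem~\ref{thm:abstract}.

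Conversely, let $w\in\partial\cE_\varphi(v)$ and take $\xi$ and $m$ from Theorem~\ref{thm:abstract}(b). By Proposition~\ref{prop:T}, $\xi$ satisfies \eqref{T} and is admissible. So \eqref{youngglobal} holds without the defect. Taking $u=v$ there, we see that $m=0$, which is (i).
\end{proof}

\begin{remark}
With $w=(f-v)/\lambda$, Theorems~\ref{thm:abstract} and~\ref{thm:local} are necessary and sufficient optimality conditions for the denoising problem. Since $D_\varphi$ is dense in $L^2(\Omega)$, the gradient flow of $\cE_\varphi$ has a unique strong solution $u$ for every initial datum in $L^2(\Omega)$ \cite{Brezis}. It is described by the same conditions with $v=u(t)$ and $w=-u_t(t)$, for a.e.\ $t$.
\end{remark}

\subsection{When all fields are admissible}

\begin{thm}\label{thm:gap}
The following are equivalent:
\begin{itemize}
\item[(i)] every $\xi\in X_\varphi$ is admissible;
\item[(ii)] whenever $v\in D_\varphi$, $\xi\in X_\varphi$ and $w=-\Div\xi$ satisfy $\int_\Omega vw\,\dd x=\cE_\varphi(v)+\mu^*_\xi(\Omega)$, we have $w\in\partial\cE_\varphi(v)$;
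\item[(iii)] for every $v\in D_\varphi$ there are Lipschitz functions $v_k\to v$ in $L^2(\Omega)$ with $\cE_\varphi(v_k)\to\cE_\varphi(v)$.
\end{itemize}
If these conditions hold, then Theorem~\ref{thm:abstract} is true with $m=0$ and with arbitrary $\xi\in X_\varphi$.
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) and the last claim follow from Theorem~\ref{thm:abstract} and \eqref{youngglobal}, as in the previous proof.

(ii)$\Rightarrow$(iii). Let $\xi\in X_\varphi$ and $w=-\Div\xi$. Suppose that
\begin{equation}\label{violation}
\int_\Omega uw\,\dd x>\cE_\varphi(u)+\mu^*_\xi(\Omega)\quad\text{for some }u\in D_\varphi .
\end{equation}
The function $s\mapsto\cE_\varphi(su)$ is convex, finite and lower semicontinuous on $[0,1]$, hence continuous. So there is $s\in[0,1)$ such that $v=su$ satisfies the identity in (ii). By \eqref{violation}, $w\notin\partial\cE_\varphi(v)$. This contradicts (ii), and therefore $\cE_\varphi^*(-\Div\xi)\le\mu^*_\xi(\Omega)$ for all $\xi\in X_\varphi$.

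Let $\cE_0$ equal $\cE_\varphi$ on Lipschitz functions and $\infty$ elsewhere, and suppose that $c:=\cE_0^*(w)<\infty$. Then $\int_\Omega w\,\dd x=0$. Thus $\ell(\nabla\psi)=\int_\Omega\psi w\,\dd x$ is a well-defined linear functional on the gradients of Lipschitz functions. It is dominated by $I(z)=c+\int_\Omega\hphi(x,|z|)\,\dd x$, which is convex and finite on $L^\infty(\Omega)^n$. By the Hahn--Banach theorem, $\ell$ extends to $L^\infty(\Omega)^n$ with $\ell\le I$. For $|z|\le1$, measurable $E$ and $t>0$ we have
\[
t\,|\ell(\chi_Ez)|\le c+\int_E\varphi(x,t)\,\dd x .
\]
By (G), $\ell(\chi_Ez)\to0$ uniformly as $|E|\to0$. Hence $\ell$ is represented by a field $\xi\in L^1(\Omega)^n$. The inequality $\ell\le I$ gives $\mu^*_\xi(\Omega)\le c$, so $\xi\in X_\varphi$ and $-\Div\xi=w$. By the first part, $\cE^*_\varphi(w)\le c$. We have shown that $\cE_\varphi^*\le\cE_0^*$, whence $\cE_\varphi\ge\cE_0^{**}$. As $\cE_0^{**}$ is the lower semicontinuous envelope of $\cE_0$, and $\cE_\varphi$ is lower semicontinuous, (iii) follows.

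(iii)$\Rightarrow$(i). Let $u\in D_\varphi$ be bounded and let $u_k$ be as in (iii). After truncation we may assume that the $u_k$ are uniformly bounded. The masses of $\mu_{u_k}$ converge to that of $\mu_u$, and $\mu_u(U)\le\liminf_k\mu_{u_k}(U)$ for open $U$. By \cite[Proposition 1.80]{AFP}, $\mu_{u_k}\to\mu_u$ when tested with bounded continuous functions. We can thus pass to the limit in
\[
|\langle(\xi,Du_k),\psi\rangle|\le\int_\Omega|\psi|\,\dd(\mu_{u_k}+\mu^*_\xi),
\]
and we obtain \eqref{young} with $m=0$.
\end{proof}

\begin{cor}\label{cor:verbatim}
Assume \textup{(B)} and \textup{(S)}, and let $\varphi(\cdot,t)$ be lower semicontinuous for every $t$. Then $\hphi=\varphi$, $\gamma=\varphi'_\infty$ $\cH^{n-1}$-a.e., and every $\xi\in X_\varphi$ satisfies \eqref{T}. Consequently, $\partial\cE_\varphi$ is characterised by each of \eqref{GLMglobal} and \eqref{GLMlocal}, with no further condition on $\xi\in X_\varphi$, and Lipschitz functions are dense in energy.
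\end{cor}

\begin{proof}
By \eqref{lsc}, $\hphi=\varphi$ and $\gamma\ge\varphi'_\infty$. Let $y$ be a point at which the inequality in (S) holds, and let $L>\varphi'_\infty(y)$. There are $\delta>0$ and $r_k\to0$ such that $\varphi(x,\delta/r_k)\le L\delta/r_k$ on $B_{r_k}(y)$. By Young's inequality,
\begin{equation}\label{Sbound}
s\le L+\frac{r_k}\delta\,\varphi^*(x,s)\qquad\text{for all }s\ge0,\ x\in B_{r_k}(y).
\end{equation}
For rational $s$, the function $\varphi^*(\cdot,s)$ is locally integrable in $\{\gamma>s\}$. Averaging \eqref{Sbound} over $B_{r_k}(y)$ and using \eqref{density}, we find that $s\le L$ for $\cH^{n-1}$-a.e.\ such $y$ with $\gamma(y)>s$. Hence $\gamma=\varphi'_\infty$ $\cH^{n-1}$-a.e., and so $\mu_v=\varphi(|Dv|)$ for $v\in BV(\Omega)$.

Now let $\xi\in X_\varphi$, and let $\Sigma$ be a hypersurface. At a.e.\ $y\in\Sigma\cap\{\gamma<\infty\}$ the blow-up property holds with $\nu=\nu_\Sigma(y)$. Moreover, \eqref{Sbound} and \eqref{density} show that $(|\xi(y+r_k\,\cdot)|-L)_+\to0$ in $L^1(B_1)$. So \eqref{blowup} gives
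\[
\big|[\xi\cdot\nu](y)\big|\int_{\nu^\perp}\psi\,\dd\cH^{n-1}\le L\int_{H_\nu}|\nabla\psi|\,\dd z\qquad\text{for }\psi\ge0 .
\]
Take $\psi(z)=\eta(z')(1-|z\cdot\nu|/\eps)_+$, where $z'$ is the projection of $z$ onto $\nu^\perp$ and $\eta\ge0$ is a fixed bump function. Letting $\eps\to0$, we get $|[\xi\cdot\nu](y)|\le L$. This proves \eqref{T}. The remaining claims follow from Proposition~\ref{prop:T} and Theorems~\ref{thm:local} and~\ref{thm:gap}.
\end{proof}

By Remark~\ref{rem:compare}, the corollary contains the main theorem of \cite{GLM}. In particular, that theorem remains true without (VA1) for $\varphi^*$, and with (G) in place of (A0) and (aDec).

\section{Particular choices of $\varphi$}\label{sec:examples}

Three of our counterexamples share a geometry of the type used by Balci, Diening and Surnachev \cite{BDS}. Let $Q=(-1,1)^2$ and let $K\subset(-1,1)$ be non-empty, compact and nowhere dense. Put
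\[
d(x_1)=\dist(x_1,K),\qquad\Delta=\{x\in Q\mid|x_2|\le d(x_1)\},\qquad u_K(x)=T_1\big(x_2/d(x_1)\big),
\]
with $u_K=\sign x_2$ for $x_1\in K$. Then $\nabla u_K=0$ a.e.\ outside $\Delta$, and $D^su_K=2e_2\,\cH^1\mres(K\times\{0\})$. We have $|D_2u_K|(Q)=4$, and $|\partial_1u_K|\le|x_2|/d^2$ in $\Delta$. Hence $|Du_K|(Q)\le6-|K|$.

In these three examples $\varphi$ is continuous and $\varphi(x,t)=t$ on $\Delta$. As $\Delta$ is the closure of its interior, $\gamma=1$ on $\Delta$. Therefore $\cE_\varphi(su_K)=s|Du_K|(Q)$ for $s\ge0$. Off $\Delta$ the function $\varphi'_\infty$ will be infinite or continuous, so that $\gamma=\varphi'_\infty$ everywhere. Thus the failures below are not caused by a wrong choice of the recession function. We fix $\eta\in C^\infty_c(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$.

\begin{prop}[Double phase]\label{prop:dp}
Let $q>1$, $\alpha>0$ and $\varphi(x,t)=t+a(x)t^q$, where $a\ge0$ is bounded and continuous, and
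\begin{equation}\label{weight}
a(x)\le C\big(a(y)+|x-y|^\alpha\big)\qquad\text{for }x,y\in\Omega .
\end{equation}
If $q\le1+\alpha$, then Corollary~\ref{cor:verbatim} applies. If $q>1+\alpha$ and $n\ge2$, then there is such a weight on $(-1,1)^n$ for which \eqref{GLMglobal} does not imply $w\in\partial\cE_\varphi(v)$, even for fields satisfying \eqref{T}.
\end{prop}

\begin{proof}
Let $q\le1+\alpha$. As $\Omega$ is bounded, we may assume that $\alpha=q-1$. For $t\le|x-y|^{-1}$ we have $\varphi(x,t)\le(C+1)\varphi(y,t)$, which gives (B) by convexity. If $a(y)=0$, then $\frac r\delta\varphi(x,\frac\delta r)\le1+C\delta^{q-1}$ on $B_r(y)$, which gives (S).

Let $q>1+\alpha$. We take $n=2$; in higher dimensions one extends all objects constantly in the other variables. Choose $\vartheta\in(0,1)$ with $\alpha+1-\vartheta<q-1$. Let $K\subset[-\frac14,\frac14]$ be a Cantor set of measure zero carrying a probability measure $\varrho$ with $\varrho(J)\le C|J|^\vartheta$ for all intervals $J$. The weight $a=(|x_2|-d(x_1))_+^\alpha$ is a power of a Lipschitz function, so it satisfies \eqref{weight}.

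Let $k$ be smooth and non-decreasing, with $k=0$ on $(-\infty,-\frac12]$ and $k=1$ on $[\frac12,\infty)$. Define
\[
\Psi(x)=\int k\Big(\frac{x_1-y}{|x_2|}\Big)\dd\varrho(y),\qquad\xi=\eta(x_2)\,(-\partial_2\Psi,\partial_1\Psi).
\]
The function $\Psi$ extends continuously across $\{x_2=0\}$. Its gradient vanishes where $d(x_1)>|x_2|/2$, and
\[
|\nabla\Psi|\le2\partial_1\Psi\le C|x_2|^{\vartheta-1},\qquad\int_{-1}^1\partial_1\Psi\,\dd x_1=1 .
\]
Hence $\Psi\in W^{1,1}(Q)$, the field $\xi$ has compact support, and $\Div\xi=\eta'(x_2)\partial_1\Psi$ is bounded. On the support of $\xi$ we have $a\ge(|x_2|/2)^\alpha$. For every $M>0$ it follows that
\[
\int_Q\varphi^*(x,M|\xi|)\,\dd x\le C_M\int_{\{\xi\ne0\}}\Big(\frac{|\xi|}a\Big)^{\frac1{q-1}}|\xi|\,\dd x\le C_M'\int_0^1s^{-\frac{\alpha+1-\vartheta}{q-1}}\,\dd s<\infty .
\]
So $M\xi\in X_\varphi$. This field vanishes near every point of $\{\gamma<\infty\}=\Delta$ outside the $\cH^1$-null set $K\times\{0\}$, and so it satisfies \eqref{T}. However, $u_K=\sign x_2$ on the support of $\Div\xi$, whence $-\int_Qu_K\Div\xi\,\dd x=2$. If $2M>|Du_K|(Q)$ and $s$ is large, then \eqref{violation} holds for $M\xi$ and $u=su_K$. The argument following \eqref{violation} produces the required $v$.
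\end{proof}

For comparison, (RVA1) requires $a(x)=o(|x-y|^{n(q-1)})$ at the zeros $y$ of $a$ \cite[Section 4]{GLM}. For $q=2$, the case used in \cite{HH21,GLM2}, all Lipschitz weights are now allowed. The density statement in Corollary~\ref{cor:verbatim} also covers the borderline case $q=1+\alpha$, which was left open in \cite[Section 3]{HH21}.

\begin{prop}[Variable exponent]\label{prop:var}
Let $\varphi(x,t)=t^{p(x)}/p(x)$, where $p\ge1$ is bounded and log-H\"older continuous. Then Theorem~\ref{thm:local} applies, with $\hphi=\varphi$. Corollary~\ref{cor:verbatim} applies if, in addition,
\[
\liminf_{r\to0}\Big(\sup_{B_r(y)}p-1\Big)\log\frac1r=0\qquad\text{for $\cH^{n-1}$-a.e.\ }y\in\{p=1\}.
\]
There are exponents on $Q$, with arbitrarily small log-H\"older constant, for which \eqref{GLMglobal} without \eqref{T} does not imply $w\in\partial\cE_\varphi(v)$.
\end{prop}

\begin{proof}
For $1\le t\le|x-y|^{-1}$ we have $t^{p(x)}\le Ct^{p(y)}$, which gives (B). The additional condition gives (S), with $\delta=1$.

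For the last claim, let $|K|>0$ and $c>0$. The function $\omega(s)=c/(2+\log\frac1s)$ is increasing and concave on $[0,1]$, with $\omega(0)=0$. So $p=1+\omega\big((|x_2|-d(x_1))_+\big)$ is log-H\"older continuous, with a constant of order $c$. For $x_1\in K$ the conjugate exponent is $1+(2+\log\frac1{|x_2|})/c$, so $\varphi^*(x,s)\le C|x_2|^{-(\log s)/c}$ for fixed $s>1$. Therefore
\[
\xi=s\,\chi_K(x_1)\,\eta(x_2)\,e_2\in X_\varphi\qquad\text{for }1<s<e^c .
\]
At density points of $K\times\{0\}$ we have $[\xi\cdot e_2]=s>1=\gamma$. By Proposition~\ref{prop:T}, $\xi$ is not admissible. So condition (ii) of Theorem~\ref{thm:gap} fails.
\end{proof}

\begin{remark}[A non-doubling integrand]
Corollary~\ref{cor:verbatim} applies to $\varphi=t+a(x)(e^t-1)$ with $a=e^{-1/b}$, where $b\ge0$ is $1$-Lipschitz. Indeed, let $t\le|x-y|^{-1}$. If $b(x)\le2|x-y|$, then $a(x)e^{t/2}\le1$. Otherwise $a(x)^2\le a(y)$, and $a(x)(e^{t/2}-1)\le a(y)(e^t-1)+1$. So (B) holds with $\beta=\frac12$. Condition (S) holds with $\delta=\frac12$.
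\end{remark}

\begin{example}[A spurious solution]\label{ex:spurious}
We show that the local equation \eqref{GLMlocal} also needs \eqref{T}. Let $|K|>\frac32$, so that $d\le\frac12$ on $(-1,1)$. For $x_2\ne0$ put
\[
k(x_2)=\big(|x_2|^{-1/2}-\sqrt2\big)_+,\qquad b(x)=\Big(1-\frac{d(x_1)}{|x_2|}\Big)_+,\qquad\varphi(x,t)=t+b(x)\big(t-k(x_2)\big)_+,
\]
and let $\varphi(x,t)=t$ for $x_2=0$. This integrand is continuous and $t\le\varphi\le2t$, so it satisfies (A0), (A1) and (aDec). Define
\[
v(x)=\int_0^{x_2}k(s)\,\dd s,\qquad\xi=(1+\chi_K(x_1))\,\eta(x_2)\,e_2,\qquad w=-\Div\xi\in L^\infty(Q).
\]
For $0<|x_2|<\frac12$, the subdifferential of $\varphi(x,\cdot)$ at $|\nabla v|=k$ is $[1,1+b]$, and it contains $|\xi|=1+\chi_K$. For $|x_2|\ge\frac12$ we have $\nabla v=0$, $\varphi=(1+b)t$ and $|\xi|\le1+b$. Hence $\xi\cdot\nabla v=\varphi(\cdot,|\nabla v|)+\varphi^*(\cdot,|\xi|)$ a.e., and $\xi\in X_\varphi$. Since $v$ is bounded and $D^sv=0$, Theorem~\ref{thm:structure} shows that \eqref{GLMlocal} and \eqref{GLMglobal} hold. On the other hand,
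\[
\int_Qu_Kw\,\dd x=4+2|K|>6-|K|\ge\cE_\varphi(u_K).
\]
So $\int_Qsu_Kw\,\dd x-\cE_\varphi(su_K)\to\infty$ as $s\to\infty$, and $w\notin\partial\cE_\varphi(v)$. In other words, $v$ solves the Euler--Lagrange equation of \cite{GLM} for $f=v+w$ and $\lambda=1$, but it is not the minimiser.
\end{example}

\begin{example}[A non-zero defect]\label{ex:defect}
Finally, we show that $m$ cannot be removed from Theorem~\ref{thm:abstract}. We use the checkerboard geometry of \cite{Zhikov}. Let $\Omega$ be the unit disc, with polar coordinates $(r,\theta)$, and let $V=\{|x_2|>|x_1|\}$. Put
\[
\varphi(x,t)=\frac{4t}r\ \text{ in }V,\qquad\varphi(x,t)=t+\Big(t-\frac1r\Big)_+^2\ \text{ outside }V .
\]
Then (G) holds and $\hphi=\varphi$ a.e. Moreover, $\gamma=4/r$ on $\overline V\setminus\{0\}$ and $\gamma=\infty$ outside $\overline V$.

Let $\varsigma(\theta)=\chi_V\sign x_2$. Let $h(\theta)$ be the periodic Lipschitz function with $h(0)=1$ and $h'=-\frac4\pi\varsigma$; it equals $\sign x_1$ outside $V$. Define
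\[
v=T_{\pi/4}\Big(\arcsin\frac{x_2}r\Big),\qquad\xi=h\,e_\theta+\eta(r)\,\varsigma\Big(\frac1r+\frac4\pi\Big)e_r,\qquad w=-\Div\xi .
\]
The function $w$ is bounded and vanishes near the origin. We have $|\xi|\le4/r$, and outside $V$ we have $|\xi|=1$ and $\nabla v=\xi/r$.

Let $u\in D_\varphi$ be bounded. Away from the origin $\xi$ is locally bounded, and the theory of bounded fields \cite{Anz} gives $(\xi,Du)\le\mu_u$ there, with equality for $u=v$. The Gauss--Green formula in $\Omega\setminus B_\eps$ yields, for a.e.\ small $\eps$,
\begin{equation}\label{defect}
\int_\Omega uw\,\dd x\le\mu_u(\Omega\setminus B_\eps)+\Big(1+\frac{4\eps}\pi\Big)\int_0^{2\pi}\varsigma(\theta)\,u(\eps,\theta)\,\dd\theta ,
\end{equation}
again with equality for $u=v$. For $u=v$ the last integral equals $\pi^2/4$. In general, it is at most $\frac\pi4$ times the variation of $u(\eps,\cdot)$, because $\varsigma=-\frac\pi4h'$ and $|h|\le1$. Its average over $\eps\in(s,2s)$ is therefore at most
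\[
\frac\pi{4s}|Du|(B_{2s}\setminus B_s)\le\frac\pi4\Big(\pi+C\mu_u(B_{2s})+C\mu_u(B_{2s})^{1/2}\Big)\longrightarrow\frac{\pi^2}4\quad\text{as }s\to0 .
\]
Here we used $|Du|=\frac r4\mu_u$ on $\overline V$, and the Cauchy--Schwarz inequality for $(|\nabla u|-1/r)_+$ outside $\overline V$. By \eqref{defect} and truncation,
\[
\int_\Omega uw\,\dd x-\cE_\varphi(u)\le\frac{\pi^2}4=\int_\Omega vw\,\dd x-\cE_\varphi(v)\qquad\text{for all }u\in D_\varphi .
\]
Thus $w\in\partial\cE_\varphi(v)$.

Suppose that Theorem~\ref{thm:abstract}(c) held with some field $\xi'$ and $m=0$. As $v$ is locally Lipschitz away from the origin, we would have $\xi'\cdot\nabla v=\varphi(\cdot,|\nabla v|)+\varphi^*(\cdot,|\xi'|)$ a.e. This forces $|\xi'|=1$ outside $V$ and $|\xi'|\le4/r$ in $V$, so $\mu^*_{\xi'}=0$. Then \eqref{mass} would give $\int_\Omega vw\,\dd x=\cE_\varphi(v)$, a contradiction.
\end{example}

\end{document}
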